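\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathabx}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title{On forward and back arcs beyond the geometric distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that depth-first search in a random digraph finds stochastically fewer forward arcs than back arcs if the outdegree distribution is log-concave, and stochastically more if it is log-convex. The boundary case is the equidistribution for geometric outdegrees conjectured by Knuth and Janson and proved by Nie. We refine that result by an explicit bijection, and prove that its joint form holds for no other outdegree distribution.
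\end{abstract}

\section{Introduction}

In a digraph on $[n]=\{1,\dots,n\}$, every vertex has a finite ordered list of outgoing arcs; loops and parallel arcs are allowed. Depth-first search (DFS) reads the list of the current vertex in order, and calls itself whenever the head of an arc has not been discovered yet. A vertex is \emph{finished} when its call ends. When no call is in progress, the smallest undiscovered vertex becomes a new root. The arcs of the digraph then fall into five classes:
\begin{enumerate}[label=(\alph*)]
\item tree arcs, which discover their heads and make up the depth-first forest;
\item loops;
\item forward arcs, the non-tree arcs from a vertex to a proper descendant;
\item back arcs, which go from a vertex to a proper ancestor;
\item cross arcs, which are all the others.
\end{enumerate}
We write $T,L,F,B,C$ for the sizes of these classes.

Let $P$ be a probability mass function on $\{0,1,2,\dots\}^n$ that is symmetric in its $n$ arguments. To generate a \emph{$P$-random digraph}, draw the outdegree sequence from $P$ and choose the heads of all arcs independently and uniformly from $[n]$. The main example is $P(d)=\prod_i p_{d_i}$, where the outdegrees are independent with a common distribution $(p_k)$. This distribution is \emph{geometric} if $p_k=(1-p)p^k$ for some $p\in(0,1)$.

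For geometric outdegrees, Knuth \cite[Problem 7.4.1.2-35]{Knuth} conjectured that $F$ and $B$ are equidistributed, and Jacquet and Janson \cite{JJ1} showed that their means agree. Janson \cite{J} strengthened the conjecture and reduced it to an identity $\widehat G_n=\widecheck G_n$ between recursively defined rational functions. Nie established the identity by induction, and so obtained the following result.

\begin{theorem}[\cite{Nie}]\label{nie}
If the outdegrees are independent with a common geometric distribution, then $(L,F,B+C,T)$ is distributed as $(L,B,F+C,T)$.
\end{theorem}

For other outdegree distributions, Jacquet and Janson obtained asymptotic results on the DFS \cite{JJ1,JJ2}, and their study of the shifted geometric distribution in \cite{JJ1} shows that some relations from the geometric case do not persist. We know of no earlier stochastic comparison of $F$ and $B$ for general distributions, and of no bijective proof of Theorem~\ref{nie}.

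Our main result shows that Theorem~\ref{nie} is the equality case of a general inequality. Recall that $P$ is \emph{Schur-concave} if
$$P(d_1-1,d_2+1,d_3,\dots,d_n)\ge P(d_1,d_2,d_3,\dots,d_n)\qquad\text{whenever } d_1>d_2,$$
and \emph{Schur-convex} if the opposite inequality holds whenever $d_1>d_2$. Let $X_r$ count the back and cross arcs into the $r$-th discovered vertex, and let $Y_r$ count the forward and cross arcs into the $r$-th finished vertex.

\begin{theorem}\label{main}
If $P$ is Schur-concave, then two $P$-random digraphs $D$ and $D'$ can be coupled so that, almost surely,
\begin{enumerate}[label=(\alph*)]
\item the DFS has the same discovery order and the same roots in $D$ and $D'$;
\item $D$ and $D'$ have equally many arcs, equally many loops and equally many tree arcs;
\item $F(D)\le B(D')$, and $X_r(D)\ge Y_r(D')$ for every $r\in[n]$.
\end{enumerate}
If $P$ is Schur-convex, the same is true with the inequalities in (c) reversed.
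\end{theorem}

Call $(p_k)$ \emph{log-concave} if its support is an interval and $p_k^2\ge p_{k-1}p_{k+1}$ for all $k\ge1$. Call it \emph{log-convex} if it is positive and $p_k^2\le p_{k-1}p_{k+1}$ for all $k\ge1$. The ratios $p_{k+1}/p_k$ are then monotone on the support, so $\prod_i p_{d_i}$ is Schur-concave in the first case and Schur-convex in the second.

\begin{corollary}\label{iid}
Let the outdegrees be independent with distribution $(p_k)$. If $(p_k)$ is log-concave, then $\mathbb P(F\ge j)\le\mathbb P(B\ge j)$ for all $n$ and $j$. If $(p_k)$ is log-convex, then $\mathbb P(F\ge j)\ge\mathbb P(B\ge j)$ for all $n$ and $j$.
\end{corollary}

The first case includes constant, binomial, Poisson and shifted geometric outdegrees. The second includes mixtures of geometric distributions and the power laws $p_k\propto(k+1)^{-\gamma}$ with $\gamma>1$. Theorem~\ref{main} also covers dependent outdegrees, such as the Schur-concave multinomial distribution that comes from $m$ independent uniform arcs.

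A geometric distribution belongs to both cases, and here the coupling can be made deterministic. Say that an arc is explored in \emph{epoch} $s$ if exactly $s-1$ vertices are finished at that time. The \emph{length} of a back arc is the difference between the depths of its ends.

\begin{theorem}\label{bij}
There is an explicit permutation $\Phi$ of the digraphs on $[n]$ with $m$ arcs that has the following properties, where $v_1,\dots,v_n$ is the discovery order of the DFS in $D$.
\begin{enumerate}[label=(\alph*)]
\item The DFS has the same discovery order and the same roots in $D$ and $\Phi(D)$.
\item The numbers of outgoing arcs and of loops at $v_s$ in $D$ equal the numbers of arcs and of loops of $\Phi(D)$ in epoch $s$.
\item For $r<s$, the number of arcs $v_s\to v_r$ in $D$ equals the number of arcs of $\Phi(D)$ in epoch $s$ that point to the $r$-th finished vertex.
\item The number of forward arcs into $v_r$ in $D$ equals the number of back arcs of $\Phi(D)$ whose epoch and length add up to $r$.
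\end{enumerate}
In particular, $(L,F,B+C,T)(D)=(L,B,F+C,T)(\Phi(D))$.
\end{theorem}

With geometric outdegrees, the probability of a digraph depends only on its number of arcs, so Theorem~\ref{bij} contains Theorem~\ref{nie}. It also extends the identity $\widehat G_n=\widecheck G_n$ from three variables to $2n$ variables; see Theorem~\ref{identity}. Our last result is a converse.

\begin{theorem}\label{conv}
Fix $n\ge2$, and let the outdegrees be independent with distribution $(p_k)$, where $p_0<1$.
\begin{enumerate}[label=(\alph*)]
\item If $(L,F,B+C,T)$ is distributed as $(L,B,F+C,T)$, then $(p_k)$ is geometric.
\item If $F$ is distributed as $B$, and either $n=2$ or $(p_k)$ is log-concave or log-convex, then $(p_k)$ is geometric.
\end{enumerate}
\end{theorem}

The main idea is to pass through breadth-first search (BFS). For every outdegree distribution, the forward arcs of the DFS correspond to the arcs of the BFS that point to a vertex waiting in the queue. The back arcs of the DFS are the arcs that point to a vertex waiting in the stack. What remains is to compare a queue with a stack, which we do by exchanging two adjacent vertices at a time.

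Interchange arguments of this kind come from queueing theory. See Hirayama and Kijima \cite{HK}, and especially Righter and Shanthikumar \cite{RS}, who showed that first-in-first-out service gives stochastically earlier departures for log-concave service times and later ones for log-convex service times. Encoding graphs through different searches is also a familiar device \cite{GW,KY}, and the stack of unexplored arcs is used in \cite{JJ2}. The proofs below do not depend on any of these results.

\section{The proof of the bijection}

We fix $n$ and describe a family of searches. A vertex is \emph{active} if it is discovered but not finished. A search keeps the active vertices in a list $Q$, which is initially empty, and repeats the following step.
\begin{itemize}
\item If $Q$ is empty, discover the smallest undiscovered vertex as a root and put it in $Q$. If there is no such vertex, stop.
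\item Otherwise, call the first vertex of $Q$ \emph{current}. If it has no unexplored arc, finish it and remove it from $Q$. If it has one, explore the first such arc. When the head is undiscovered, the arc is a tree arc, and the head is discovered and inserted into $Q$.
\end{itemize}
The search is specified by a vector $(c_1,\dots,c_n)$ of nonnegative integers: the $k$-th discovered vertex, denoted by $v_k$, is inserted just behind the first $\min(c_k,|Q|)$ entries of $Q$. The DFS is $(0,\dots,0)$, and the BFS is $(n,\dots,n)$.

An arc that is neither a tree arc nor a loop is called \emph{open} or \emph{closed} according as its head is active or finished when the arc is explored. We use three elementary facts.
\begin{itemize}
\item In the DFS, $Q$ is the path from the current vertex up to its root. So the open arcs are the back arcs, and the closed arcs are the forward and cross arcs.
\item In the DFS, the proper descendants of $v_s$ are the vertices discovered while $v_s$ is active. So a non-tree arc $v_s\to v_r$ is a forward arc if $r>s$, and a back or cross arc if $r<s$.
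\item In the BFS, the vertices finish in the order of their discovery. So a non-tree arc $v_s\to v_r$ is open if $r>s$, and closed if $r<s$.
\end{itemize}

We begin by converting forward arcs into open arcs of the BFS, without changing any degree.

\begin{theorem}\label{psi}
There is a permutation $\Psi$ of the digraphs on $[n]$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The DFS in $D$ and the BFS in $\Psi(D)$ have the same discovery order $v_1,\dots,v_n$ and the same roots.
\item Each vertex has the same outdegree and indegree in $D$ as in $\Psi(D)$.
\item For $r\le s$, both digraphs have the same number of arcs $v_s\to v_r$.
\item The number of forward arcs into $v_r$ for the DFS in $D$ equals the number of open arcs into $v_r$ for the BFS in $\Psi(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider either of the two searches. For $0\le t\le n$, let $A_t$ be the list of arcs from $\{v_1,\dots,v_t\}$ to its complement. We sort it by the index of the tail, decreasingly for the DFS and increasingly for the BFS, and keep arcs with a common tail in their given order.

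Just after $v_t$ is discovered, all arcs of $A_t$ are unexplored, so their tails lie in $Q$. The list $Q$ is sorted in the same way as these tails, and until the next discovery the search runs through the unexplored arcs of the vertices of $Q$ in order. Hence the following holds for $0\le t<n$.
\begin{itemize}
\item[($*$)] If $A_t$ is nonempty, then its first arc discovers $v_{t+1}$. Otherwise $v_{t+1}$ is a root, and it is the smallest vertex outside $\{v_1,\dots,v_t\}$.
\end{itemize}

Let $I_t$ be the set of positions in $A_{t-1}$ of the arcs with head $v_t$. Let $\sigma_t$ be the list of heads of the arcs from $v_t$, with every head outside $\{v_1,\dots,v_t\}$ replaced by a star. We call $(v_t,I_t,\sigma_t)_{t=1}^n$ the \emph{code} of the digraph. Put $h_0=0$ and
$$h_t=h_{t-1}-|I_t|+(\text{number of stars in }\sigma_t),$$
so that $h_t=|A_t|$. The code satisfies these conditions:
\begin{enumerate}[label=(\roman*)]
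\item $v_1,\dots,v_n$ is a permutation of $[n]$, each $\sigma_t$ is a word in $v_1,\dots,v_t$ and the star, $I_t\subseteq\{1,\dots,h_{t-1}\}$, and $h_n=0$;
\item if $h_{t-1}>0$ then $1\in I_t$, and if $h_{t-1}=0$ then $v_t$ is the smallest vertex outside $\{v_1,\dots,v_{t-1}\}$.
\end{enumerate}

Conversely, take any sequence satisfying (i) and (ii). We build a digraph in $n$ stages, keeping a list of arcs that have no head yet. At stage $t$, give the head $v_t$ to the arcs in the positions $I_t$, and delete them from the list. Then create the arcs from $v_t$ according to $\sigma_t$, and add the starred ones, in order, to the front of the list for the DFS, or to the back for the BFS.

Since $h_n=0$, every arc receives a head. The list after stage $t$ consists of the arcs leaving $\{v_1,\dots,v_t\}$, sorted as above. By ($*$), (ii) and induction on $t$, the search discovers $v_1,\dots,v_n$ in this order, so the digraph has the given code. Moreover, this construction recovers any digraph from its own code.

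Thus, for each of the two searches, coding is a bijection onto the set of sequences satisfying (i) and (ii). This set is the same for both. Define $\Psi(D)$ to be the digraph whose BFS code is the DFS code of $D$.

The code determines the discovery order, the roots (the $v_t$ with $h_{t-1}=0$), the outdegrees, and the arcs $v_s\to v_r$ with $r\le s$. It also determines the number $|I_r|$ of arcs into $v_r$ from earlier vertices, of which $\max(|I_r|-1,0)$ are non-tree arcs. This proves (a)--(d).
\end{proof}

Next we introduce an encoding that preserves open arcs. It applies to every search in our family. Suppose that $Q$ is nonempty, $t$ vertices are discovered and $f$ are finished. We call $(t,f)$ the \emph{state}, and we give each vertex a \emph{rank} in $[n]$:
\begin{itemize}
\item the finished vertices get $1,\dots,f$, in the order in which they finished;
\item the vertices of $Q$ get $t,t-1,\dots,f+1$, from front to back;
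\item the undiscovered vertices get $t+1,\dots,n$, in increasing order.
\end{itemize}
The \emph{transcript} of a digraph is the word obtained by writing the rank of the head whenever an arc is explored, and a bullet $\bullet$ whenever a vertex is finished. An arc recorded as $u$ in state $(t,f)$ is
\begin{equation}\label{types}
\text{closed if } u\le f,\quad \text{open if } f<u<t,\quad \text{a loop if } u=t,\quad \text{a tree arc if } u>t.
\end{equation}
Let $\mathcal W$ be the set of words in $[n]\cup\{\bullet\}$ that contain exactly $n$ bullets and end with a bullet.

\begin{theorem}\label{transcript}
For every search, taking the transcript is a bijection from the digraphs on $[n]$ to $\mathcal W$. The state before each letter, the discovery order and the roots are determined by the transcript, in a way that does not depend on the search.
\end{theorem}

\begin{proof}
The first state is $(1,0)$, with $v_1=1$. A letter $u\le t$ does not change the state. A letter $u>t$ discovers the $(u-t)$-th smallest undiscovered vertex and raises $t$ by one. A bullet raises $f$ by one; if this makes $f=t<n$, then the smallest undiscovered vertex becomes a root and $t$ is raised by one. These rules prove the second assertion.

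Under these rules, any word in $\mathcal W$ has $f<t$ until its last bullet. So we can run the search along the word while creating the digraph: a letter $u$ appends an arc from the current vertex to the vertex of rank $u$, and a bullet ends the arc list of the current vertex. This inverts the transcript map.
\end{proof}

Composing the two constructions gives the bijection.

\begin{proof}[Proof of Theorem \ref{bij}]
Let $\Phi(D)$ be the digraph whose DFS transcript is the BFS transcript of $\Psi(D)$. By Theorems \ref{psi} and \ref{transcript}, $\Phi$ is a bijection that preserves the number of arcs and satisfies (a).

Consider a letter of this transcript in state $(t,s-1)$. For the BFS in $\Psi(D)$ we have $Q=(v_s,\dots,v_t)$. So the letter records an arc from $v_s$; the rank $r<s$ means the head $v_r$, and the rank $t-i$ with $0\le i\le t-s$ means the head $v_{s+i}$. For the DFS in $\Phi(D)$, the letter records an arc in epoch $s$. The rank $r<s$ now means the $r$-th finished vertex, and the rank $t-i$ means a loop if $i=0$ and a back arc of length $i$ if $1\le i\le t-s$. Together with Theorem~\ref{psi}, this gives (b)--(d). The last assertion follows by summation.
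\end{proof}

For example, let the vertices $1,2,3$ of $D$ have the lists of heads $(2,3,2)$, $(3)$, $(1)$, so that $F=2$ and $B=1$. Here $\Psi(D)=D$, and the BFS transcript is $2\,3\,2\bullet2\bullet1\,\bullet$. The lists of $\Phi(D)$ are $(2,3)$, $(3,1)$, $(2)$, with $F=1$ and $B=2$.

We close the section with the form that the bijection takes in terms of rational functions. Write $a_{i:j}$ for $(a_i,\dots,a_j)$.

\begin{theorem}\label{identity}
Define $\widehat H(a_1;b_1)=\widecheck H(a_1;b_1)=1/(1-a_1-b_1)$ and, for $n\ge2$,
\begin{align*}
\widehat H(a_{1:n};b_{1:n})&=\sum_{k=1}^{n-1}\frac{\widehat H(a_{1:k};b_{1:k})\,\widehat H(a_{k+1:n};b_{k+1:n})}{1-a_1-b_n},\\
\widecheck H(a_{1:n};b_{1:n})&=\sum_{k=1}^{n-1}\frac{\widecheck H(a_{1:k};b_{2:k+1})\,\widecheck H(a_{k+1:n};b_{k+1:n})}{1-a_1-b_1}.
\end{align*}
Then $\widehat H=\widecheck H$ for every $n$.
\end{theorem}

\begin{proof}
The map $\Phi$ permutes the digraphs whose DFS has one root and the discovery order $1,\dots,n$. We sum two weights over this set, as formal power series. Each is a product of weights of arcs, in which tree arcs have weight $1$.

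For the first, a loop at $v_s$ has weight $a_s+b_s$, a forward arc into $v_r$ has weight $b_r-b_{r-1}$, and back and cross arcs have weight $0$. Fix the depth-first tree. Its discoveries and finishes cut the search into $2n-1$ periods, and each period may contain any sequence of non-tree arcs. If $v_s$ is current and $t$ vertices are discovered, the available weights add up to $a_s+b_t$, so the period contributes $1/(1-a_s-b_t)$. Splitting off the last subtree of the root, with vertices $v_{k+1},\dots,v_n$, shows that the sum is $\widehat H$.

For the second, a loop in epoch $s$ has weight $a_s+b_s$, a back arc in epoch $s$ of length $i$ has weight $b_{s+i}-b_{s+i-1}$, and forward and cross arcs have weight $0$. In epoch $s$ with $t$ vertices discovered, the current depth is $t-s$, so such a period contributes $1/(1-a_s-b_t)$. Splitting off the first subtree of the root, with $k$ vertices, shows that the sum is $\widecheck H$.

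By Theorem~\ref{bij}, the first weight of $D$ equals the second weight of $\Phi(D)$.
\end{proof}

The two decompositions in this proof are those of Janson \cite{J}, and the substitution $a_s=w+(s-1)(z-x)$, $b_t=(t-1)x$ gives Nie's identity $\widehat G_n(w,x,z)=\widecheck G_n(w,x,z)$. The two sums are also closely related to the noncrossing and nonnesting triangulations of the root polytope, due to Gelfand, Graev and Postnikov \cite{GGP}.

\section{The proof of the comparison}

For a search $S$ and $W\in\mathcal W$, let $d^S(W)$ be the outdegree sequence, listed in discovery order, of the digraph with transcript $W$. Since $P$ is symmetric, the transcript of a $P$-random digraph has the distribution
\begin{equation}\label{law}
\pi^S(W)=n^{-m}P\bigl(d^S(W)\bigr),
\end{equation}
where $m$ is the number of letters of $W$ other than bullets.

Write $W\preceq W'$ if the following conditions hold:
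\begin{itemize}
\item deleting the bullets from $W$ and from $W'$ leaves the same word $u_1\cdots u_m$;
\item $W$ and $W'$ determine the same discovery order and the same roots;
\item the states $(t_j,f_j)$ and $(t'_j,f'_j)$ before $u_j$ satisfy $t_j=t'_j$ and $f_j\ge f'_j$ for all $j$.
\end{itemize}
For distributions on $\mathcal W$, write $\pi\preceq\pi'$ if they have a coupling $(W,W')$ with $W\preceq W'$ almost surely. Both relations are transitive, the second because couplings on a countable set can be composed.

If $P$ is Schur-concave, then
\begin{equation}\label{schur}
P(a+x,y,d_3,\dots,d_n)\ge P(a+y,x,d_3,\dots,d_n)\qquad(a\ge0,\ 0\le x<y).
\end{equation}
Indeed, both $a+x$ and $y$ lie between $x$ and $a+y$. So, up to order, the first pair arises from the second by repeatedly moving a unit from the larger entry to the smaller one. If $P$ is Schur-convex, then \eqref{schur} is reversed.

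The central step compares two searches that differ by one adjacent exchange.

\begin{theorem}\label{swap}
Let $2\le k\le n$ and $1\le i\le n$. Let $S$ and $S'$ be the searches
$$(0,\dots,0,i,n,\dots,n)\qquad\text{and}\qquad(0,\dots,0,i-1,n,\dots,n),$$
which differ in position $k$. Then $\pi^S\preceq\pi^{S'}$ if $P$ is Schur-concave, and $\pi^{S'}\preceq\pi^S$ if $P$ is Schur-convex.
\end{theorem}

\begin{proof}
We construct an involution $W\mapsto W^*$ of $\mathcal W$. Run both searches along $W$, as in the proof of Theorem~\ref{transcript}. They agree until $v_k$ is discovered. Let $(q_1,\dots,q_\ell)$ be the list $Q$ just before $v_k$ is inserted.

If $\ell<i$, both searches put $v_k$ at the back, and they agree to the end. In this case we set $W^*=W$.

Suppose that $\ell\ge i$. After the insertion, the lists of $S$ and $S'$ are respectively
$$(q_1,\dots,q_{i-1},q_i,v_k,q_{i+1},\dots,q_\ell)\quad\text{and}\quad(q_1,\dots,q_{i-1},v_k,q_i,q_{i+1},\dots,q_\ell).$$
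Write
$$W=W_0\,Z_1\bullet Z_2\bullet\cdots Z_N\,\bullet,$$
where $W_0$ ends with the letter that discovers $v_k$, and the words $Z_j$ contain no bullets. All later vertices are inserted at the back, so the current vertex now changes only at bullets. Hence, in each search, $Z_j$ records the remaining arcs of the $j$-th term of the sequence formed by its displayed list followed by $v_{k+1},\dots,v_n$.

Put $x=|Z_i|$ and $y=|Z_{i+1}|$, and let $a$ be the number of arcs from $q_i$ recorded in $W_0$. The outdegrees of $(q_i,v_k)$ are $(a+x,y)$ under $S$ and $(a+y,x)$ under $S'$. Every other outdegree is the same under both searches.

Obtain $W^*$ by moving the bullet between $Z_i$ and $Z_{i+1}$ so that it follows the first $y$ letters of $Z_iZ_{i+1}$. This keeps $W_0$ and exchanges $x$ and $y$. Therefore $W\mapsto W^*$ is an involution, and $d^{S'}(W)=d^S(W^*)$ for every $W\in\mathcal W$. By \eqref{law},
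\begin{equation}\label{exchange}
\pi^{S'}(W)=\pi^S(W^*)\qquad\text{and}\qquad\pi^{S'}(W^*)=\pi^S(W).
\end{equation}

Consider an orbit $\{W,W^*\}$ of size two, named so that $x<y$ for $W$. In neither word does the moved bullet empty $Q$, because the $(i+1)$-th entry of the displayed list is still active. So this bullet creates no root. By the rules in the proof of Theorem~\ref{transcript}, the two words have the same values $t_j$, the same discovery order and the same roots. The bullet comes earlier in $W$, so $W\preceq W^*$.

Let $\alpha=\pi^S(W)$ and $\beta=\pi^S(W^*)$. If $P$ is Schur-concave, then $\alpha\ge\beta$ by \eqref{law} and \eqref{schur}. Put mass $\beta$ on each of $(W,W)$ and $(W^*,W^*)$, and mass $\alpha-\beta$ on $(W,W^*)$. For each fixed point $W$ of the involution, put mass $\pi^S(W)$ on $(W,W)$. By \eqref{exchange}, this is a coupling of $\pi^S$ and $\pi^{S'}$, and it shows that $\pi^S\preceq\pi^{S'}$. If $P$ is Schur-convex, then $\alpha\le\beta$, and the same construction applies with $S$ and $S'$ interchanged.
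\end{proof}

We can now deduce the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be Schur-concave. The entry $c_1$ has no effect on a search, so the BFS is also $(0,n,\dots,n)$. Lower $c_2$ to $0$ one unit at a time, then $c_3$, and so on, until the DFS is reached. Theorem~\ref{swap} applies at each step, and gives $\pi^{\mathrm{BFS}}\preceq\pi^{\mathrm{DFS}}$. Take a corresponding coupling $(W,W')$.

Let $D$ be the digraph for which $\Psi(D)$ has the BFS transcript $W$, and let $D'$ be the digraph with the DFS transcript $W'$. Then $\Psi(D)$ and $D'$ are $P$-random. So is $D$, because $\Psi$ is a bijection that preserves all outdegrees.

Part (a) follows from $W\preceq W'$ and Theorem~\ref{psi}. By Theorem~\ref{psi} and \eqref{types}, both $D$ and $D'$ have $m$ arcs, of which $\#\{j:u_j=t_j\}$ are loops and $\#\{j:u_j>t_j\}$ are tree arcs. This is (b). In the same way,
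\begin{align*}
F(D)&=\#\{j:f_j<u_j<t_j\}, & B(D')&=\#\{j:f'_j<u_j<t_j\},\\
X_r(D)&=\#\{j:u_j=r\le f_j\}, & Y_r(D')&=\#\{j:u_j=r\le f'_j\}.
\end{align*}
Since $f_j\ge f'_j$ for all $j$, we obtain (c). If $P$ is Schur-convex, the same argument gives $W'\preceq W$, which reverses the inequalities.
\end{proof}

\section{The proof of the converse}

Throughout this section, $g(z)=\sum_k p_kz^k$. If $1/g$ equals an affine function $\alpha-\beta z$ on a nondegenerate subinterval of $(0,1)$, then $(\alpha-\beta z)g(z)=1$ as power series. Thus $p_k=p_0(\beta/\alpha)^k$, and $(p_k)$ is geometric because $p_0<1$.

\begin{proof}[Proof of Theorem \ref{conv}]
For (a), consider the events
$$E_1=\{F=1,\ B+C=0,\ T=1\},\qquad E_2=\{B=1,\ F+C=0,\ T=1\}.$$
The event $E_1$ says that the only arcs other than loops are two parallel arcs $u\to v$ with $u<v$. The event $E_2$ says that the only arcs other than loops are one arc $u\to v$ and one arc $v\to u$ with $u<v$.

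Give each loop the weight $w\in(0,1)$, and put $z=w/n$. A vertex that has exactly $j$ arcs to a specified other vertex, and otherwise only loops, contributes
$$\sum_{k\ge j}p_k\binom kj n^{-k}w^{k-j}=\frac{g^{(j)}(z)}{j!\,n^j}.$$
Hence
$$\mathbb E\bigl(w^L\mathbf 1_{E_1}\bigr)=\binom n2\frac{g''(z)\,g(z)^{n-1}}{2n^2},\qquad
\mathbb E\bigl(w^L\mathbf 1_{E_2}\bigr)=\binom n2\frac{g'(z)^2\,g(z)^{n-2}}{n^2}.$$
These are equal by hypothesis, and $g>0$ on $(0,1/n)$. So on this interval
$$\Bigl(\frac1g\Bigr)''=\frac{2(g')^2-gg''}{g^3}=0,$$
and $(p_k)$ is geometric.

For (b), suppose first that $(p_k)$ is log-concave or log-convex. In the coupling of Theorem~\ref{main}, the variables $F(D)$ and $B(D')$ are ordered and have the same distribution, so they are equal almost surely. Part (b) of that theorem then gives
$$(L,F,B+C,T)(D)=(L,B,F+C,T)(D')$$
almost surely, and (a) applies.

Suppose next that $n=2$. Let $K$ and $K'$ be the numbers of arcs $1\to2$ and $2\to1$. They are independent, and each has the generating function $g((1+z)/2)$. We have $F=\max(K-1,0)$ and $B=K'\mathbf 1_{\{K\ge1\}}$. With $\rho=\mathbb P(K\ge1)$, it follows that
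\begin{equation}\label{two}
\mathbb P(F\ge j)=\mathbb P(K\ge j+1),\qquad\mathbb P(B\ge j)=\rho\,\mathbb P(K\ge j)\qquad(j\ge1).
\end{equation}
If these agree for all $j$, then $\mathbb P(K\ge j)=\rho^j$, so $\rho<1$ and $g((1+z)/2)=(1-\rho)/(1-\rho z)$. Thus $1/g$ is affine on $(1/2,1)$, and $(p_k)$ is geometric.
\end{proof}

Some assumption on $(p_k)$ is needed in Corollary~\ref{iid}, since $F$ and $B$ need not be comparable at all. For $n=2$ and $p_0=p_3=\frac12$, formula \eqref{two} gives
$$\mathbb P(F\ge1)=\tfrac14>\tfrac{49}{256}=\mathbb P(B\ge1),\qquad \mathbb P(F\ge3)=0<\mathbb P(B\ge3).$$
We leave open whether Theorem~\ref{conv}(b) holds for a fixed $n\ge3$ without log-concavity or log-convexity.

\end{document}
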